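\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{exmple}{Example}[section]
\newtheorem{rem}{Remark}[section]
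\newtheorem{prbm}{Problem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Splitting divisors on an arbitrary variety, the Mordell--Weil groups of Prym varieties and reciprocity of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p:S\to Y$ and $q:W\to Y$ be cyclic covers of degree $n$ of a smooth complex projective variety, and let $T$ be a prime divisor along which $p$ is totally ramified and $q$ is unramified. We compute the number of components of $q^{-1}(T)$ from the order of a point in a quotient of the Mordell--Weil group of a Prym variety attached to $p$. Nothing is assumed about the geometry of $Y$ or the singularities of the branch loci. This extends Tokunaga's reciprocity theorem on Hirzebruch surfaces and answers his question for all pairs of double covers of all surfaces. We also consider two forms of the law which need no fibration, one in homology and one in the divisor class group. For double covers we determine exactly the surfaces on which each of them holds.
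\end{abstract}

\section*{Introduction}

Let $Y$ be a smooth complex projective variety of dimension $d\ge2$, with function field $K$, and let $n\ge 2$. We consider two $n$-cyclic covers $p:S\to Y$ and $q:W\to Y$, given by
\[
L:=\CC(S)=K(\sqrt[n]{a}),\qquad \CC(W)=K(\sqrt[n]{b}).
\]
The varieties $S$ and $W$ are irreducible and normal, and we do not resolve their singularities. We write $\Delta_p$, $\Delta_q$ for the branch loci and $\sigma$ for a generator of the Galois group of $p$.

\begin{defin}\label{def:split}
Let $D$ be a prime divisor on $Y$, with valuation $v_D$.
\begin{enumerate}
\item[(i)] If $D\not\subset\Delta_q$, the \emph{splitting number} $\nu_q(D)$ is the number of irreducible components of $q^{-1}(D)$ (see \cite{shirane}). We say that $D$ \emph{splits in $W$} if $\nu_q(D)=n$.
\item[(ii)] Let $r_D\in\CC(D)^*/\CC(D)^{*n}$ be the class of $(a^{v_D(b)}b^{-v_D(a)})|_D$. The pair $(p,q)$ is \emph{mutually split} if $r_D=1$ for every $D$.
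\item[(iii)] A \emph{lift} is a Weil divisor $\Gamma$ on $S$ with $p_*\Gamma=(b)$.
\end{enumerate}
\end{defin}

\begin{rem}
Suppose that $n$ is prime and that $\Delta_p$, $\Delta_q$ have no common component. By Lemma~\ref{lem:local}, condition (ii) then says that each branch component of either cover splits in the other. A lift exists exactly when each component of $\Delta_q$ splits in $S$. For instance, if $n=2$, $(b)=D-2M$ and $p^*D=D^++\sigma D^+$, then $D^+-p^*M$ is a lift.
\end{rem}

Motivated by quadratic reciprocity, Tokunaga raised the following question \cite[Problem 0.1]{tok09}.

\begin{prbm}\label{prbm}
Given two double covers $p$, $q$ of a smooth projective surface, whose branch loci may share components, can one read off from $S$ whether a given component $T\not\subset\Delta_q$ of $\Delta_p$ splits in $W$?
\end{prbm}

He answered it in the following case (\cite[Theorem 0.1]{tok09}; see also \cite{tok10}). The surface is a Hirzebruch surface of even degree with negative section $\Delta_0$, and $\Delta_p=\Delta_0+T$, $\Delta_q=\Delta_0+\Delta$. Here $T$ is an irreducible $(2g+1)$-section with only nodes (simple singularities if $g=1$), $\Delta$ is a section, and both are disjoint from $\Delta_0$. Moreover $\Delta$ meets $T$ at smooth points with even multiplicities. Then $S$ has a hyperelliptic fibration, $\Delta$ lifts to a section $s^+$ of it, and $T$ splits in $W$ exactly when $s^+$ is $2$-divisible in the Mordell--Weil group of the Jacobian.

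As long as the base is ruled, these restrictions can be removed by explicit descent for cyclic covers of $\PP^1$ of prime degree, due to Schaefer \cite{sch95,sch98} and Poonen--Schaefer \cite{ps}. A second line of work relates the Picard and Brauer groups of $S$ to torsion classes on the branch curve. It includes the papers of van Geemen \cite{vg} and Skorobogatov \cite{sko} on double covers with smooth branch locus, of Creutz--Viray \cite{cv} on double covers of ruled surfaces, and of Ingalls--Obus--Ozman--Viray \cite{ioov} on smooth cyclic covers of $\PP^2$ of prime degree.

Our aim is to solve Problem~\ref{prbm} with no restriction, and to do so in every degree and dimension. We first need a substitute for the ruling. Let $T\neq0$ be a reduced divisor along whose components $p$ is totally ramified and $q$ is unramified. For prime $n$ this allows any sum of components of $\Delta_p$ which are not in $\Delta_q$. Let $\varphi:Y\dashrightarrow V$ be a dominant rational map with $\dim V=d-1$, and put $k=\CC(V)$. Let $\pi:\tC\to C$ be the cover of smooth projective curves over $k$ corresponding to $L/K$.

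\begin{defin}\label{def:adapted}
We call $\varphi$ an \emph{adapted fibration} if the following conditions hold.
\begin{enumerate}
\item[(A1)] Every component of $T$ dominates $V$, so that $T$ is a finite set of closed points of $C$.
\item[(A2)] $\pi$ is totally ramified at a $k$-rational point $O\notin T$, and $b$ is an $n$-th power in the completion of $L$ at $O$.
\item[(A3)] The divisor of $b$ on $C$ is $\pi_*\Gamma$ for some divisor $\Gamma$ on $\tC$.
\end{enumerate}
\end{defin}

Let $J$ be the Jacobian of $\tC$, let $s\in J(k)$ be the class of $\Gamma$, and let $P=(1-\sigma)J$ be the Prym variety. Let $P_T$ be the quotient of $J$ by the classes of $\sigma$-invariant divisors of degree $0$ which avoid $T$ and $O$. Then $1-\sigma$ induces an isogeny
\[
\lambda_T:P_T\longrightarrow P
\]
(see \S\ref{ss:prym}). We write $\MW(A)=A(k)$ for an abelian variety $A$ over $k$. Our main result is the following.

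\begin{thm}\label{thm:main}
For all $Y$, $p$, $q$ and $T=\sum T_i$ as above, an adapted fibration exists. For every adapted fibration, $s$ lies in $\MW(P)$, and its order in
\[
\MW(P)/\lambda_T\MW(P_T)
\]
is the least common multiple of the numbers $n/\nu_q(T_i)$. In particular, all the $T_i$ split in $W$ if and only if $s\in\lambda_T\MW(P_T)$.
\end{thm}

The case $d=n=2$, with $T$ irreducible, answers Problem~\ref{prbm}. The components of $\Delta_q$ are not required to split in $S$. In Tokunaga's situation the ruling is adapted, $P_T=P=J$, $\lambda_T=2$ and $s=s^+$, so we recover his theorem (Example~\ref{eg:ruled}).

It is natural to ask whether the fibration can be avoided when there is a lift $\Gamma$ on $S$. There are two obvious candidates for the divisibility condition:
\begin{enumerate}
\item[(H)] the homology class of $\Gamma$ lies in $(1-\sigma)H_{2d-2}(S,\ZZ)$;
\item[(D)] the divisor class of $\Gamma$ lies in $(1-\sigma)\Cl(S)$.
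\end{enumerate}
For any adapted fibration, (D) is equivalent to $s\in(1-\sigma)\MW(J)$ (Proposition~\ref{prop:norm}), so it is the most literal extension of Tokunaga's condition. We say that the \emph{homological law} (resp.\ the \emph{divisorial law}) holds on $Y$ in degree $n$ if, for every pair of $n$-cyclic covers with a lift, being mutually split is equivalent to (H) (resp.\ to (D)).

\begin{thm}\label{thm:laws}
\begin{enumerate}
\item[(i)] The homological law holds in degree $n$ if $H^1(Y,\ZZ)=0$ and $H^3(Y,\ZZ)[n]=0$. In particular it holds in every degree on every simply connected surface.
\item[(ii)] The divisorial law holds in degree $n$ if and only if no nonzero element of $\Br(Y)$ is split by a cyclic extension of $K$ of degree $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:double}
Let $\Sigma$ be a smooth projective surface with $H_1(\Sigma,\ZZ/2)=0$. Let $p$, $q$ be double covers of $\Sigma$ branched along curves $T$ and $D\sim2M$ with no common component.
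\begin{enumerate}
\item[(i)] If $p^*D=D^++\sigma D^+$, then all components of $T$ split in $W$ if and only if $[D^+]$ is $2$-divisible in $H_2(S,\ZZ)/p^*H_2(\Sigma,\ZZ)$.
\item[(ii)] If $D$ is irreducible, whether or not it splits in $S$, then all components of $T$ split in $W$ if and only if $[p^*M]\in(1-\sigma)H_2(S,p^{-1}(D);\ZZ)$.
\end{enumerate}
\end{cor}

In the setting of Problem~\ref{prbm} we can say exactly where the two laws are valid.

\begin{thm}\label{thm:sharp}
Let $\Sigma$ be a smooth projective surface and let $n=2$.
\begin{enumerate}
\item[(i)] The homological law holds on $\Sigma$ if and only if $H_1(\Sigma,\ZZ/2)=0$.
\item[(ii)] The divisorial law holds on $\Sigma$ if and only if $p_g(\Sigma)=0$ and $H_1(\Sigma,\ZZ)$ has no element of order $2$.
\end{enumerate}
If either law fails, it fails for a pair in which $\Delta_p$ is smooth and irreducible, $\Delta_q$ is irreducible and nodal, and the two curves meet only in simple tangencies at smooth points.
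\end{thm}

Thus the passage from $J$ to $P_T$ in Theorem~\ref{thm:main} cannot be avoided on any surface with $p_g>0$.

The proof of Theorem~\ref{thm:main} uses the idea of explicit descent, namely evaluation of functions at ramification points; see \cite{sch98,ps}, and \cite{bps} for a general framework. Theorem~\ref{thm:laws}(ii) comes from a standard comparison of divisor classes with the relative Brauer group, versions of which appear in \cite{beauville,ford,ioov}. The proof of Theorem~\ref{thm:laws}(i) is a variant of Smith theory. For smooth double covers, closely related exact sequences with $\ZZ/2$ coefficients are studied in \cite{sko}.

After the preliminaries in \S1, we prove Theorems~\ref{thm:main}, \ref{thm:laws} and \ref{thm:sharp} in \S2, \S3 and \S4. Two examples follow in \S5. In \S6 we construct Zariski pairs on every surface, which show that numerical data cannot decide Problem~\ref{prbm}.

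\section{Preliminaries}

\subsection{Cyclic covers and residues}

In the proofs we let $b$ be an arbitrary element of $K^*$. The classes $r_D$, lifts, and conditions (A2), (A3), (H), (D) still make sense. Let $e_D$ and $f_D$ denote the ramification index and the residue degree of $p$ over a prime divisor $D$. A lift exists if and only if $f_D\mid v_D(b)$ for all $D$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(i)] Suppose that $v_D(b)=0$. Then $r_D=1$ if and only if $b|_D$ is an $e_D$-th power. If $b$ defines the cover $q$, then $b|_D$ has order $n/\nu_q(D)$ modulo $n$-th powers.
\item[(ii)] If $r_D=1$, then $f_D\mid v_D(b)$. The converse holds if $e_D=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=ut^m$ and $b=wt^l$, where $t$ is a uniformizer and $u,w$ are units along $D$. Kummer theory over the completion of $K$ shows that $\gcd(m,n)=n/e_D$ and that $f_D$ is the order of $u|_D$ modulo $(n/e_D)$-th powers. The same statement for $q$ gives the last assertion of (i). The other assertions follow from $r_D=(u^lw^{-m})|_D$, since roots of unity are $n$-th powers.
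\end{proof}

Let $N:L^*\to K^*$ be the norm, so that $p_*(g)=(Ng)$. The Galois group permutes the prime divisors over a given one transitively. Hence
\begin{equation}\label{eq:ker}
\ker\bigl(p_*:\Div(S)\to\Div(Y)\bigr)=(1-\sigma)\Div(S),
\end{equation}
and likewise for $\pi$ over $k$ or $\bar k$. In particular (H) and (D) do not depend on the choice of the lift.

\subsection{Brauer groups}\label{ss:brauer}

Let $(a,b)\in\Br(K)[n]$ be the class of the symbol algebra. We use the following facts.
\begin{enumerate}
\item[(B1)] $(a,b)=0$ if and only if $b\in NL^*$. The map $b\mapsto(a,b)$ is a homomorphism onto the group of classes split by $L$. See \cite[Chapter 4]{gs}.
\item[(B2)] The residue of $(a,b)$ along $D$ is $r_D^{\pm1}$ \cite[Chapter 7]{gs}. The group $\Br(Y)$ is the subgroup of $\Br(K)$ on which all residues vanish \cite[Chapter 3]{cts}. So all $r_D$ are trivial if and only if $(a,b)\in\Br(Y)$.
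\item[(B3)] $\Br(Y)$ is the torsion subgroup of the analytic group $H^2(Y,\cO^*)$, and the exponential sequence gives an exact sequence
\[
0\to(\QQ/\ZZ)^{b_2-\rho}\to\Br(Y)\to H^3(Y,\ZZ)_{\rm tors}\to0,
\]
where $\rho$ is the Picard number. See \cite{cts}.
\item[(B4)] (de Jong \cite{dj}) If $d=2$, a class of order $m$ in $\Br(K)$ is represented by a division algebra of degree $m$.
\end{enumerate}

By a \emph{modification} of $(b,\Gamma)$ we mean a pair $(b\,Ng,\ \Gamma+(g))$ with $g\in L^*$. A modification changes neither the class of $\Gamma$, nor $(a,b)$, nor any $r_D$.

\subsection{Prym varieties}\label{ss:prym}

Fix an adapted fibration. By (A2), $\tC$ has a rational point, so $C$ and $\tC$ are geometrically connected. We identify a totally ramified point of $C$ with the point above it, and put $Z=T\cup\{O\}$.

Let $G_T\subset J(\bar k)$ be the group of classes of $\sigma$-invariant divisors of degree $0$ on $\tC_{\bar k}$ which avoid $Z$. It is stable under $\Gal(\bar k/k)$ and contains $\pi^*J(C)$. The index is finite, because pull-backs have finite index among invariant divisors. So $G_T$ is a closed subgroup defined over $k$, and $P_T=J/G_T$ is an abelian variety of the same dimension as $P$. As $1-\sigma$ kills $G_T$, it induces the isogeny $\lambda_T$. If $Z$ is the whole branch locus of $\pi$, then $P_T=J/\pi^*J(C)$ is the dual of $P$.

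Let $x$ be a totally ramified point, over $k$ or $\bar k$. Then $\sigma$ acts trivially on the residue field and faithfully on the cotangent line at $x$. So there is a primitive $n$-th root of unity $\zeta_x$ such that
\begin{equation}\label{eq:zeta}
(g/\sigma g)(x)=\zeta_x^{\,v_x(g)}
\end{equation}
for all nonzero rational functions $g$. Hence $(Ng)(x)=g(x)^n$ if $g$ is a unit at $x$. For arbitrary $g$, the value of $Ng/g^n$ at $x$ is a root of unity. Since $\CC\subset k$, Hensel's lemma shows that
\begin{equation}\label{eq:normpower}
\text{$Ng$ is an $n$-th power in the completion $L_x$ for every $g\in L^*$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

We begin with the existence statement. We put $\Delta_q$ over a hyperplane of the base, and obtain $O$ by placing a base point on $T$.

\begin{lem}\label{lem:exist}
There is an adapted fibration $Y\dashrightarrow\PP^{d-1}$.
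\end{lem}

\begin{proof}
Choose a point $o\in T\setminus\Delta_q$ at which $\Delta_p$ is smooth. Let $\cL$ be the square of a very ample line bundle, such that $\cL(-\Delta_q)$ is also very ample. Let $A$ be a general member of $|\cL(-\Delta_q)|$ through $o$. The divisor $A_0=A+\Delta_q$ is reduced, is smooth at $o$, and contains no component of $T$. Let $h_0\in H^0(\cL)$ define $A_0$, and let $h_1,\dots,h_{d-1}$ be general sections of $\cL$ vanishing at $o$.

By Bertini's theorem, $h_0,\dots,h_{d-1}$ have finitely many common zeros and give local coordinates at each of them. The common zeros other than $o$ avoid $T\cap A_0$ and $\Sing\Delta_p$, since these sets have dimension at most $d-2$. After blowing up the common zeros, $\varphi=(h_0:\dots:h_{d-1})$ becomes a morphism, and each exceptional divisor is a section. Its generic fibre is $C$. Let $O$ be the exceptional divisor over $o$.

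The degree of the strict transform of $T_i$ over $\PP^{d-1}$ is at least $\cL^{d-1}\cdot T_i-1>0$. This gives (A1).

Let $y$ be a common zero and $E_y$ the exceptional divisor over it. The ring $\cO_{Y,y}$ is factorial and $y\notin\Sing\Delta_p$. So, up to $n$-th powers, $a=ut^m$, where $u$ is a unit and $t$ is a local coordinate at $y$; we take $m=0$ if $y\notin\Delta_p$. Along $E_y$, the function $t$ is a uniformizer and $u$ restricts to a constant. As in the proof of Lemma~\ref{lem:local}, $\pi$ has residue degree $1$ and ramification index $n/\gcd(m,n)$ at $E_y$. In particular $\pi$ is totally ramified at $O$. Since $o\notin\Delta_q$, the function $b$ is, up to $n$-th powers, a unit at $o$. This unit is constant on $O$, hence an $n$-th power in the completion. This gives (A2).

A closed point of $C$ is either some $E_y$, where the residue degree is $1$, or a prime divisor of $Y$ not contained in $A_0$, where the valuation of $b$ is divisible by $n$. This gives (A3).
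\end{proof}

\begin{prop}\label{prop:descent}
Let $b\in K^*$ and $\Gamma$ satisfy {\rm (A2)} and {\rm (A3)}. Then $s\in\MW(P)$. Moreover, $s\in\lambda_T\MW(P_T)$ if and only if $b$ is an $n$-th power in $L_x$ for every $x\in T$.
\end{prop}

\begin{proof}
By Tsen's theorem and (B1) over $\bar k(C)$, we have $b=Nf$ for some $f\in\bar k(\tC)^*$. By \eqref{eq:ker}, $\Gamma-(f)=(1-\sigma)E$ for a divisor $E$ over $\bar k$. Adding a multiple of $O$ to $E$, we get $\deg E=0$. Thus $s\in P(\bar k)\cap J(k)=\MW(P)$.

By \eqref{eq:normpower}, modifications of $(b,\Gamma)$ affect neither (A2) nor the two conditions to be compared. By weak approximation we may therefore assume that $\Gamma$ avoids $Z$, so that $b$ is a unit on $Z$. By (A2) we may also assume $b(O)=1$. We have to show that $s\in\lambda_T\MW(P_T)$ if and only if $b|_Z$ is an $n$-th power in the \'etale algebra $k[Z]$.

\smallskip
Suppose that $s\in\lambda_T\MW(P_T)$. Represent a $k$-rational preimage of $s$ by a divisor $E$ of degree $0$ over $\bar k$ which avoids $Z$. Then
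\begin{equation}\label{eq:E}
\Gamma=(1-\sigma)E+(f)
\end{equation}
for some $f\in\bar k(\tC)^*$. This function is a unit on $Z$, and we scale it so that $f(O)=1$. Now $Nf$ and $b$ have the same divisor and the same value at $O$. Hence $Nf=b$, and $(f|_Z)^n=b|_Z$.

Let $\tau\in\Gal(\bar k/k)$. Since $E$ is rational in $P_T$, we can write $\tau E-E=I+(g)$, where $I$ is $\sigma$-invariant and avoids $Z$. Then $g$ is a unit on $Z$, so $g/\sigma g=1$ on $Z$ by \eqref{eq:zeta}. By \eqref{eq:E}, the functions $f/\tau f$ and $g/\sigma g$ have the same divisor. Both take the value $1$ at $O$, so they are equal. Hence $f|_Z$ is Galois invariant. It is therefore an $n$-th root of $b|_Z$ in $k[Z]$.

\smallskip
Conversely, suppose that $b|_Z=u^n$ with $u\in k[Z]^*$. Modifying by a function whose restriction to $Z$ is $u^{-1}$, we may assume $b|_Z=1$. Write $b=Nf$ over $\bar k$. At each $x\in Z(\bar k)$ the function $f$ is a unit, by total ramification, and $f(x)^n=1$. Multiply $f$ by $h/\sigma h$, where $h$ has suitable orders at these points. By \eqref{eq:zeta} we can arrange that $f|_Z=1$.

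By \eqref{eq:ker}, $\Gamma-(f)=(1-\sigma)E_0$, and we may take $E_0$ to avoid $Z$. Put $E=E_0-(\deg E_0)O$, so that \eqref{eq:E} holds. Let $\tau\in\Gal(\bar k/k)$. Since $N(f/\tau f)=1$, Hilbert's Theorem 90 gives $f/\tau f=g/\sigma g$ for some $g$. The left side is $1$ on $Z$, so $n\mid v_x(g)$ for all $x\in Z(\bar k)$ by \eqref{eq:zeta}. Multiplying $g$ by an element of $\bar k(C)^*$, we may assume that $g$ is a unit on $Z$. The divisor
\[
\tau E-E-(g)=\tau E_0-E_0-(g)
\]
has degree $0$, avoids $Z$, and is $\sigma$-invariant by \eqref{eq:E}. So $E$ defines a point of $\MW(P_T)$, and $\lambda_T$ maps this point to $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Lemma~\ref{lem:exist}. For $j\geq1$, apply Proposition~\ref{prop:descent} to $(b^j,j\Gamma)$. At the point $x$ given by $T_i$, the field $L_x$ has residue field $\CC(T_i)$. Up to $n$-th powers in $K^*$, the function $b$ is a unit along $T_i$. By Hensel's lemma and Lemma~\ref{lem:local}(i), $b^j$ is an $n$-th power in $L_x$ exactly when $n/\nu_q(T_i)$ divides $j$. Hence $js\in\lambda_T\MW(P_T)$ if and only if all the numbers $n/\nu_q(T_i)$ divide $j$.
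\end{proof}

\section{Proof of Theorem~\ref{thm:laws}}

\subsection{The homological law}\label{ss:hom}

Let $U\subset Y$ be a nonempty Zariski open set on which $\Delta_p$ is smooth. Then $S_U=p^{-1}(U)$ is smooth. Let $B_i$ be the components of $\Delta_p\cap U$ and $e_i$ their ramification indices. We work in the classical topology. Let $\cC^*$ be the sheaf of continuous $\CC^*$-valued functions on $U$, and let $\cF$ be the direct image of the corresponding sheaf on $S_U$. Since $p$ is finite, the exponential sequence gives
\[
H^j(U,\cC^*)=H^{j+1}(U,\ZZ),\qquad H^j(U,\cF)=H^{j+1}(S_U,\ZZ)\qquad(j\ge1).
\]
Let $\cN\subset\cF$ be the kernel of the norm, and let $\cN_0\subset\cN$ be the image sheaf of $1-\sigma:f\mapsto f/\sigma f$. For $x\in B_i$ put $\varepsilon(f)(x)=\prod_{y\in p^{-1}(x)}f(y)$, each point being counted once. Then $Nf=\varepsilon(f)^{e_i}$ on $B_i$.

\begin{lem}\label{lem:seq}
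The following sequences are exact:
\begin{gather}
1\to\cC^*\to\cF\xrightarrow{1-\sigma}\cN_0\to1,\label{s1}\\
1\to\cN_0\to\cN\xrightarrow{\ \varepsilon\ }\textstyle\bigoplus_i(\mu_{e_i})_{B_i}\to1,\label{s2}\\
1\to\cN\to\cF\xrightarrow{\ N\ }\cC^*\to1.\label{s3}
\end{gather}
If $H^1(U,\ZZ)=0$, then $H^1(\cN)\to H^1(\cF)$ is injective.
\end{lem}

\begin{proof}
The first sequence is exact because $U$ is the quotient of $S_U$. The third is exact because $N$ is the $n$-th power map on $\cC^*$.

For the second, write the stalk $\cF_x$, equivariantly, as the product of $(\CC^*)^{p^{-1}(x)}$ and the group of germs equal to $1$ on $p^{-1}(x)$. The logarithm makes the latter group a $\QQ$-vector space, so on it the kernel of $N$ is the image of $1-\sigma$. On the former, $\sigma$ permutes the coordinates cyclically. The image of $1-\sigma$ consists of the tuples with product $1$. The kernel of $N$ consists of the tuples with product in $\mu_e$, where $e$ is the ramification index at $x$. This proves that \eqref{s2} is exact.

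If $H^1(U,\ZZ)=0$, every global section of $\cC^*$ has a logarithm, so it is an $n$-th power and hence a norm. Now use \eqref{s3}.
\end{proof}

Let $\Gamma$ be a divisor on $S_U$ with $p_*\Gamma=(b)|_U$. Consider, locally on $U$, the products $f=f_0u$ such that $f_0$ is a meromorphic equation of $\Gamma$, $u$ is a section of $\cF$, and $Nf=b$. They exist by \eqref{s3}, since $b/Nf_0$ is a unit. They form an $\cN$-torsor, whose class we denote by $\gamma\in H^1(\cN)$. The image of $\gamma$ in $H^1(\cF)=H^2(S_U,\ZZ)$ is the class of $\cO(-\Gamma)$.

\begin{lem}\label{lem:gamma}
The class $\gamma$ comes from $H^1(\cN_0)$ if and only if $r_D=1$ for every prime divisor $D$ meeting $U$.
\end{lem}

\begin{proof}
For $D\not\subset\Delta_p$ meeting $U$ we have $r_D=1$ by Lemma~\ref{lem:local}(ii). A modification by $g$ does not change $\gamma$, since multiplication by $g$ is an isomorphism of torsors. So we may assume that no component of $\Gamma$ lies over $\Delta_p$.

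By \eqref{s2}, $\gamma$ comes from $H^1(\cN_0)$ if and only if its image in each $H^1(B_i,\mu_{e_i})$ vanishes. As $B_i$ is smooth, this can be tested on the Zariski open subset $B_i\setminus p(\Supp\Gamma)$. There the map $f\mapsto\varepsilon(f)$ identifies the image with the torsor of $e_i$-th roots of $b|_{B_i}$. This is an algebraic \'etale cover, and it is trivial exactly when $b|_{B_i}$ is an $e_i$-th power in $\CC(B_i)$. We conclude by Lemma~\ref{lem:local}(i).
\end{proof}

Theorem~\ref{thm:laws}(i) is the case $U=Y$ of the next statement, in which $\Delta_p$ may be singular on $U$.

\begin{prop}\label{prop:open}
Let $U\subset Y$ be a nonempty Zariski open set with $H^1(U,\ZZ)=0$ and $H^3(U,\ZZ)[n]=0$. Let $\Gamma$ be a divisor on $S_U$ with $p_*\Gamma=(b)|_U$. Then $r_D=1$ for all $D$ meeting $U$ if and only if the Borel--Moore class $[\Gamma]$ lies in $(1-\sigma)H^{BM}_{2d-2}(S_U,\ZZ)$.
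\end{prop}

\begin{proof}
The set $Q=U\cap\Sing\Delta_p$ has codimension at least $2$. So $H^j_Q(U,\ZZ)=H^{BM}_{2d-j}(Q,\ZZ)$ is zero for $j\le3$ and free for $j=4$. Removing $Q$ therefore changes neither $H^1(U,\ZZ)$ nor the torsion of $H^3(U,\ZZ)$. For dimension reasons it does not change $H^{BM}_{2d-2}(S_U,\ZZ)$ either. We may thus assume that $Q$ is empty. Poincar\'e duality then identifies the last group with $H^1(\cF)$, and $1-\sigma$ with the composite
\begin{equation}\label{eq:comp}
H^1(\cF)\longrightarrow H^1(\cN_0)\longrightarrow H^1(\cN)\longrightarrow H^1(\cF).
\end{equation}
By \eqref{s1}, the cokernel of the first map is the kernel of $H^2(\cC^*)\to H^2(\cF)$. Composing with the norm shows that this kernel is killed by $n$. It lies in $H^3(U,\ZZ)$, so it is zero. The last map of \eqref{eq:comp} is injective by Lemma~\ref{lem:seq}. Hence $[\Gamma]$ is in the image of $1-\sigma$ if and only if $\gamma$ comes from $H^1(\cN_0)$. Lemma~\ref{lem:gamma} completes the proof.
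\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:double}]
The group $H_1(\Sigma,\ZZ)\cong H^3(\Sigma,\ZZ)$ is finite of odd order. So $H^1(\Sigma,\ZZ)=0$, and neither $H_2(\Sigma,\ZZ)$ nor $\Pic(\Sigma)$ has $2$-torsion. We may assume that $(b)=D-2M$.

(i) Take $\Gamma=D^+-p^*M$. The transfer $p^*$ satisfies $p_*p^*=2$ and $p^*p_*=1+\sigma$. If $[\Gamma]=(1-\sigma)x$, then $[\Gamma]=2x-p^*p_*x$. Conversely, let $[\Gamma]=2x-p^*y$. Applying $p_*$ gives $2(p_*x-y)=0$, so $y=p_*x$ and $[\Gamma]=(1-\sigma)x$. Now apply Theorem~\ref{thm:laws}(i).

(ii) Put $U=\Sigma\setminus D$. We have $H^1(U,\ZZ)=H_3(\Sigma,D;\ZZ)=0$, because $H_3(\Sigma,\ZZ)=0$ and $H_2(D,\ZZ)=\ZZ$ injects into $H_2(\Sigma,\ZZ)$. As $D$ is connected, $H^3(U,\ZZ)=H_1(\Sigma,D;\ZZ)$ is a quotient of $H_1(\Sigma,\ZZ)$. Apply Proposition~\ref{prop:open} with $\Gamma=-p^*M$.
\end{proof}

\subsection{The divisorial law}

\begin{prop}\label{prop:norm}
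If a lift exists, then {\rm (D)} holds if and only if $(a,b)=0$. For any adapted fibration, $s\in(1-\sigma)\MW(J)$ if and only if $(a,b)=0$.
\end{prop}

\begin{proof}
If $(a,b)=0$, write $b=Nf$ with $f\in L^*$. By \eqref{eq:ker}, $\Gamma=(1-\sigma)E+(f)$, on $S$ or on $\tC$ respectively. On $\tC$ we adjust the degree of $E$ by a multiple of $O$.

Conversely, either divisibility condition gives such a relation with $f\in L^*$. For $\tC$ we use here that every point of $\MW(J)$ is the class of a divisor over $k$, as $\tC(k)\ne\emptyset$. Thus $b=c\,Nf$ with $c\in\CC^*$ or $c\in k^*$ respectively. In the second case $c$ is an $n$-th power in $L_O$ by (A2) and \eqref{eq:normpower}, hence in the residue field $k$. In both cases $c$ is a norm, so $(a,b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}(ii)]
A mutually split pair has a lift, by Lemma~\ref{lem:local}(ii). By (B2) and Proposition~\ref{prop:norm}, the divisorial law therefore fails exactly when $(a,b)$ is a nonzero element of $\Br(Y)$ for some pair of covers. Such an element is split by $L$.

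Conversely, let $0\ne\alpha\in\Br(Y)$ be split by a cyclic extension $L=K(\sqrt[n]a)$ of degree $n$. By (B1), $\alpha=(a,b)$ for some $b$. It remains to arrange that $b$ defines a cover of degree $n$. Take a prime divisor on $S$ which contains exactly one point of some unramified fibre of $p$. Its image $D$ splits in $S$. Multiplying $b$ by a suitable norm, we get $v_D(b)=1$, which suffices.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

In this section $Y=\Sigma$ is a surface and $n=2$. The first lemma puts $\Delta_q$ in general position.

\begin{lem}\label{lem:move}
Suppose that $T=\Delta_p$ is a smooth curve and that $p_*\Gamma=(b)$. Let $M$ be a sufficiently large multiple of an ample divisor, let $D^+\in|\Gamma+p^*M|$ be general, and put $D=p(D^+)$. Then $D$ is irreducible and splits in $S$, and $(b,\Gamma)$ has a modification $(b',D^+-p^*M)$ with $(b')=D-2M$. The curve $D$ meets $T$ in exactly $M\cdot T$ points, at which it is smooth and simply tangent to $T$. Its only singularities are $(2M^2-M\cdot T-\Gamma^2)/2$ nodes.
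\end{lem}

\begin{proof}
The surface $S$ is smooth. We may assume that $\cO(\Gamma+p^*M)$ is very ample and that its sections have arbitrary $1$-jets at any two distinct points. Then $D^+$ is smooth and irreducible. Let $R$ be the ramification curve.

Passing through a given $x\in R$ in the direction of an eigenline of $\sigma$ is a condition of codimension $2$. Passing through $x$ and $\sigma x$, for a given $x\notin R$, with tangents which correspond under $\sigma$, is a condition of codimension $3$. As $x$ moves in a family of dimension $1$ or $2$ respectively, a general $D^+$ does neither. So $D^+$ is transversal to $R$ and to $\sigma D^+$, and $p|_{D^+}$ is a birational immersion onto $D$. The points of $D^+\cap R$ give simple tangencies with $T$, since $p^*T=2R$. The other points of $D^+\cap\sigma D^+$ give the nodes, two points for each node.

Since $\Gamma+\sigma\Gamma\sim0$, we have $D^+\cdot R=M\cdot T$ and $D^+\cdot\sigma D^+=2M^2-\Gamma^2$. This gives the two counts. Finally $D^+-p^*M=\Gamma+(g)$ for some $g$, and we put $b'=b\,Ng$.
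\end{proof}

The second lemma is the usual spectral cover construction; compare \cite{dj}.

\begin{lem}\label{lem:kill}
Every $\alpha\in\Br(\Sigma)$ of order $2$ vanishes on some double cover branched along a smooth irreducible curve.
\end{lem}

\begin{proof}
By (B4), $\alpha$ is the class of a quaternion algebra over $K$. Since $\alpha$ is unramified and $\Sigma$ is a smooth surface, a maximal order $\mathcal A$ in this algebra is an Azumaya algebra \cite[\S7]{ag}. On its trace-free part $\mathcal A_0$, a vector bundle of rank $3$, the map $z\mapsto z^2$ is a nondegenerate quadratic form.

Choose an ample $\cL$ such that $\mathcal A_0\otimes\cL$ is globally generated. A general section $z$ of this bundle vanishes nowhere. It is also transversal to the cone of isotropic vectors, which is smooth outside the zero section. So $z^2\in H^0(\cL^2)$ defines a smooth curve $T$, which is connected because it is ample. The double cover defined by the square root of $z^2$ is branched along $T$. Its function field embeds in the quaternion algebra, and therefore splits it.
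\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $H^3(\Sigma,\ZZ)\cong H_1(\Sigma,\ZZ)$, and $b_2=\rho$ exactly when $p_g=0$. So the condition in (i) is the hypothesis of Theorem~\ref{thm:laws}(i). By (B3), the condition in (ii) says that $\Br(\Sigma)[2]=0$. Both conditions are therefore sufficient, by Theorem~\ref{thm:laws}.

For necessity, it is enough to find a double cover $p$ with smooth irreducible branch curve $T$, and a pair $(b,\Gamma)$ violating the law. Lemma~\ref{lem:move} then gives a pair of covers with the stated properties.

\smallskip
\textbf{The divisorial law.} Take $0\neq\alpha\in\Br(\Sigma)[2]$, and take $p$ as in Lemma~\ref{lem:kill}. Then $\alpha=(a,b)$ for some $b$. All $r_D$ are trivial, so a lift exists. But (D) fails by Proposition~\ref{prop:norm}.

\smallskip
\textbf{The homological law, when $b_1(\Sigma)>0$.} Let $p$ be branched along a smooth ample curve $T$. Let $\eta$ be a divisor whose class has order $2$ in $\Pic^0(\Sigma)$. Take $(b)=2\eta$ and $\Gamma=p^*\eta$. Then $\Gamma$ is homologous to zero, so (H) holds. The function $b$ defines a connected \'etale double cover of $\Sigma$. This cover stays connected over $T$ by the Lefschetz hyperplane theorem. So $r_T\ne1$.

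\smallskip
\textbf{The homological law, when $b_1(\Sigma)=0$.} Now $H^3(\Sigma,\ZZ)$ has an element of order $2$. The kernel in (B3) is divisible, so this element is the image of some $\alpha\in\Br(\Sigma)[2]$. Take $p$ as in Lemma~\ref{lem:kill}, and use \S\ref{ss:hom} with $U=\Sigma$. The holomorphic analogue of \eqref{s1} is
\[
1\to\cO_\Sigma^*\to p_*\cO_S^*\xrightarrow{1-\sigma}\cN_0^{\rm an}\to1 .
\]
Since $p^*\alpha=0$, the class $\alpha$ is the coboundary of some $\beta\in H^1(\cN_0^{\rm an})$. Write the image of $\beta$ in $\Pic(S)$ as $\cO(-\Gamma)$. This line bundle has trivial norm, so $p_*\Gamma=(b)$ for some $b$. Let $\beta_0$ be the image of $\beta$ in $H^1(\cN_0)$.

The classes $\beta_0$ and $\gamma$ have the same image in $H^1(\cF)$. By Lemma~\ref{lem:seq}, $\beta_0$ maps to $\gamma$. So all $r_D$ are trivial, by Lemma~\ref{lem:gamma}.

On the other hand, $T$ is connected, and the constant section $-1$ of $\cN$ maps to the generator of $H^0(T,\mu_2)$. Hence $H^1(\cN_0)\to H^1(\cN)$ is injective as well. If (H) held, $\beta_0$ would therefore lie in the image of the first map of \eqref{eq:comp}. Its coboundary in $H^2(\cC^*)=H^3(\Sigma,\ZZ)$ would then vanish. But this coboundary is the image of $\alpha$, which is nonzero. So (H) fails.
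\end{proof}

\begin{rem}
On a surface, the divisorial law in any degree $n=2^i3^j$ holds if and only if $\Br(\Sigma)[n]=0$. Indeed, by (B4) and Wedderburn's theorem that division algebras of degree $3$ are cyclic, a class of order $\ell\in\{2,3\}$ is split by some $K(\sqrt[\ell]{a})$ of degree $\ell$. Choose $u$ with a simple zero along a divisor where $a$ is a unit. If $\ell\mid n$, then $K(\sqrt[n]{au^\ell})$ has degree $n$ and contains $K(\sqrt[\ell]{a})$, so Theorem~\ref{thm:laws}(ii) applies. The recent preprint \cite{bv} would add the prime $5$. For larger primes we do not know whether the criterion of Theorem~\ref{thm:laws}(ii) simplifies in this way.
\end{rem}

\section{Examples}

\begin{exmple}\label{eg:ruled}
Let $K=k(x)$. Let $a=F(x)$ be a monic squarefree polynomial of degree prime to $n$, and let $b=x-c$, where $c\in k$ and $F(c)=y_0^n$ with $y_0\in k^*$. Let $T=\{F=0\}$ and let $O$ be the point at infinity. In $L_O$ the function $x^{\deg F}$ is an $n$-th power, hence so are $x$ and $b$. So the ruling is adapted, with $\Gamma=(c,y_0)-O$.

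Here $G_T=0$ and $P_T=P=J$. Theorem~\ref{thm:main} says that all components of $T$ split if and only if $s\in(1-\sigma)\MW(J)$. For prime $n$ this is the case covered by \cite{sch95,sch98}. For $n=2$ we have $1-\sigma=2$, and the case $k=\CC(t)$ contains \cite[Theorem 0.1]{tok09}.
\end{exmple}

\begin{exmple}
We give an explicit pair for which (H) and (D) differ, using the well-known Brauer classes on Kummer surfaces (see \cite{sz}). Let $A$ be an abelian surface with $\NS(A)=\ZZ\theta$, where $\theta$ is a principal polarization, and let $\Sigma$ be its Kummer surface. Two distinct nonzero classes $\chi_1,\chi_2\in H^1(A,\ZZ/2)$ define isogenies $A_i\to A$ of degree $2$. Dividing by $\pm1$ gives double covers $p$, $q$ of $\Sigma$, unramified outside the sixteen exceptional curves.

These curves are disjoint. So along each of them $r_D$ is represented by a function on $\PP^1$ with even divisor, which is a square. The pair is thus mutually split. As $\Sigma$ is simply connected, (H) holds.

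The pull-back of $(a,b)$ to $A$ is the image of $\chi_1\cup\chi_2$ under $H^2(A,\ZZ/2)\to\Br(A)$. The kernel of this map is $\{0,\theta\}$. As alternating forms modulo $2$, the class $\theta$ has rank $4$ and $\chi_1\cup\chi_2$ has rank $2$. So $(a,b)\neq0$, and (D) fails.
\end{exmple}

\section{Application to Zariski pairs}

Tokunaga used his theorem to distinguish configurations of curves on Hirzebruch surfaces and on $\PP^2$ \cite[\S\S4, 5]{tok09}. The same phenomenon occurs on every surface.

\begin{prop}\label{prop:zariski}
On every smooth projective surface $\Sigma$ there are a double cover $S$, branched along a smooth irreducible curve $T$, and irreducible nodal curves $D_1$, $D_2$ with the following properties.
\begin{enumerate}
\item[(i)] $D_1\sim D_2$. The two curves have the same number of nodes, meet $T$ only in simple tangencies at smooth points, and split in $S$.
\item[(ii)] $T$ splits in some double cover branched along $D_1$, but in none branched along $D_2$.
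\item[(iii)] No homeomorphism of $\Sigma$ maps $T\cup D_1$ onto $T\cup D_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be very ample. Take general $\ell_1,\dots,\ell_{10}\in H^0(\cO(H))$ and $F\in H^0(\cO(5H))$, and let $S$ be given by
\[
w^2=F^2-\ell_1\cdots\ell_{10}.
\]
The branch curve $T$ is a general member of a pencil, and the member $\ell_1\cdots\ell_{10}=0$ is smooth at the base points. So $T$ is smooth, and it is irreducible because it is ample.

Put $A_i^\pm=\{\ell_i=0,\ w=\pm F\}$. Then $A_i^+\cdot A_i^-=5H^2$, and $A_i^+\cdot A_j^-=0$ for $i\ne j$. Since $A_i^+\cdot p^*H=H^2$, we get $(A_i^+)^2=-4H^2$ and $A_i^+\cdot A_j^+=H^2$. Consider
\begin{align*}
b_1&=(\ell_1/\ell_2)^2,&\Gamma_1&=2A_1^+-2A_2^+,\\
b_2&=\frac{\ell_1\ell_2\ell_3\ell_4}{\ell_5\ell_6\ell_7\ell_8},&\Gamma_2&=\sum_{i=1}^4A_i^+-\sum_{i=5}^8A_i^+ .
\end{align*}
We have $p_*\Gamma_i=(b_i)$ and $\Gamma_1^2=\Gamma_2^2=-40H^2$. Apply Lemma~\ref{lem:move} to both pairs with the same large $M$. This gives curves $D_1$, $D_2$ satisfying (i), each with at least one node.

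Since $\Gamma_1\sim(1-\sigma)(A_1^+-A_2^+)$, Proposition~\ref{prop:norm} shows that $T$ splits in the resulting cover branched along $D_1$.

Any double cover branched along $D_2$ is defined by $ub_2$ times a norm, where $(u)=2\eta$ for a divisor $\eta$ not containing $T$. On $T$ we have $b_2\equiv\ell_9/\ell_{10}$ modulo squares. If $T$ split in this cover, then $u\ell_9\ell_{10}|_T$ would be the square of a section $G$ of $\cO_T(H-\eta)$. By Kodaira vanishing, $H^1(\Sigma,\cO(-9H-\eta))=0$, so $G$ would extend to $\Sigma$. Then $G^2-u\ell_9\ell_{10}$ would be a section of $\cO(2H-2\eta)$ vanishing on $T\sim10H$, hence zero. This is impossible, since the curve $\ell_9\ell_{10}=0$ is reduced. This proves (ii).

Suppose that $h$ is a homeomorphism as in (iii). The singular points of $T\cup D_i$ are exactly its non-manifold points, so $h$ maps irreducible components to irreducible components. As $T$ is smooth and $D_i$ has a node, $h(T)=T$ and $h(D_1)=D_2$. Transport the first cover in (ii) by $h$. We obtain an unramified double cover of $\Sigma\setminus D_2$ which is trivial over $T\setminus D_2$ and has no unramified extension to $\Sigma$. By the Riemann existence theorem it comes from a double cover branched along $D_2$, and $T$ splits in it. This contradicts (ii).
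\end{proof}

\end{document}
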